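\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\omg}{{\omega_1}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\hfc}{\mathrm{HFC}}
\newcommand{\hfcw}{\mathrm{HFC_w}}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}

\title[A Lindel\"of space that is not strongly D]{A short construction of a 0-dimensional, Lindel\"of space that is not strongly D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is strongly $D$ if each neighbourhood assignment has a kernel which is locally finite in the topology that the assignment generates. Soukup and Szeptycki used $\diamondsuit$ to build an $\hfcw$ subspace of $2^\omg$, and so a 0-dimensional, Hausdorff, hereditarily Lindel\"of space, that is not strongly $D$. We give a short proof of their theorem which needs only CH. By adding a second diagonalization, we also obtain from CH an $\hfcw$ space that is not even dually discrete.
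\end{abstract}

\maketitle

\section{Introduction}

A \emph{neighbourhood assignment} on a space $X$ attaches an open set $U_x\ni x$ to each $x\in X$, and a \emph{kernel} for it is a set $D\subseteq X$ with $X=\bigcup_{x\in D}U_x$. If every assignment has a closed discrete kernel then $X$ is a \emph{$D$-space} \cite{vD}, and if every assignment has a discrete kernel then $X$ is \emph{dually discrete}. Much of the work on these notions was driven by van Douwen's question of whether regular Lindel\"of spaces are $D$-spaces; see the survey \cite{G}.

Aurichi \cite{A} calls $X$ \emph{strongly $D$} if every assignment has a kernel $D$ which is locally finite in the topology generated by $\{U_x:x\in X\}$. That is, each point belongs to an intersection of finitely many sets $U_x$ that contains only finitely many points of $D$. For $T_1$ spaces,
\[
\text{strongly } D\ \Longrightarrow\ D\ \Longrightarrow\ \text{dually discrete}.
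\]
Assuming $\diamondsuit$, Soukup and Szeptycki constructed a Hausdorff, hereditarily Lindel\"of space that is not $D$ \cite{SSz12}, and later an $\hfcw$ subspace of $2^\omg$ that is not strongly $D$ \cite{SSz19}. Recently, Tsaban \cite{T} answered van Douwen's question under CH with a regular, hereditarily Lindel\"of space that is not $D$. He also announced an $\hfcw$ example under $\diamondsuit$.

\medskip

In Section \ref{sec:constr}, we prove the theorem of \cite{SSz19} from CH. The difficulty in all these constructions is that small sets of neighbourhoods must fail to cover, while certain countable families of basic sets must cover almost everything. The earlier proofs select the families. In \cite{SSz19}, they are guessed using $\diamondsuit$ and elementary submodels, and the induction maintains a $\pi$-network condition and an $\omega$-cover condition for each of them. In \cite{T}, a family is selected when it gives rise to sequences converging in the space, and the space is made closed under truncation in order to supply the limits.

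We select the kernels instead. Each new point defeats one potential kernel, provided that it is locally finite at the earlier points, and then serves those earlier families that do not conflict with this. There is no inductive hypothesis to preserve and no limit point to add. One closing-off argument, made after the recursion is over, shows that the conflicts do not matter.

Several ingredients are borrowed. From \cite{SSz19} we take the neighbourhood assignment, the device of making $U_\gamma$ contain the earlier points, and the observation that a disjoint family which accumulates somewhere can avoid a locally finite set. Lemma \ref{lem:split} is the usual step in the Hajnal--Juh\'asz constructions of HFC and HFD spaces (see \cite{J}, and also \cite[Lemma 2.2]{T}). The closing-off argument is standard, and a related one appears in \cite[Proposition 2.3]{T}.

In Section \ref{sec:dd}, which is not needed for the main theorem, we combine the same recursion with the classical HFD construction. This gives an $\hfcw$ space that is not dually discrete (Theorem \ref{thm:dd}), and in particular another proof of Tsaban's CH theorem. We end with two open problems.

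\subsection{Notation and terminology}
We write $\Fn(I,2)$ for the finite partial functions from $I$ to $2$, and $[s]=\{x\in 2^\omg:s\subseteq x\}$ for $s\in\Fn(\omg,2)$. If $F\in[\omg]^n$, then $F(0)<\dots<F(n-1)$ are its elements, and for $b\in 2^n$ the function $F*b:F\to 2$ sends $F(i)$ to $b(i)$.

By a \emph{disjoint family} we mean a pairwise disjoint $\mc F\subseteq[\omg]^n$, for some $1\le n<\omega$. A function $x$ \emph{splits} $\mc F$ if for every $b\in 2^n$ there are infinitely many $F\in\mc F$ with $F*b\subseteq x$.

\section{The construction}\label{sec:constr}

This section is devoted to the following result. Since $\diamondsuit$ implies CH, it contains \cite[Theorem 1]{SSz19}.

\begin{theorem}\label{thm:main}
Under CH, there is an $\hfcw$ space $X\subseteq 2^\omg$ which is not strongly $D$. In particular, $X$ is 0-dimensional, Hausdorff and hereditarily Lindel\"of.
\end{theorem}

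Here $X\subseteq 2^\omg$ is $\hfcw$ if every uncountable disjoint family $\mc F\subseteq[\omg]^n$ has a countable subfamily $\mc G$ such that $X\setminus\bigcup_{F\in\mc G}[F*b]$ is countable for each $b\in 2^n$. This certainly holds for $\mc G$ if all but countably many points of $X$ split $\mc G$.

It is well known that $\hfcw$ spaces are hereditarily Lindel\"of \cite[3.3]{J}.\footnote{Here is the proof. If $X$ is not hereditarily Lindel\"of, choose $y_i\in X\cap[s_i]$ for $i<\omg$ with $y_j\notin[s_i]$ whenever $i<j$. By the $\Delta$-system lemma, we may assume that $s_i=r\cup(F_i*b)$, where $r$ and $b$ are fixed and the $F_i$ form a disjoint family. Countably many of the sets $[F_i*b]$ cover all but countably many points of $X$, so $y_j\in[F_i*b]$ for some $i<j$. As $r\subseteq y_j$, we get $y_j\in[s_i]$, a contradiction.} The points of our space will come from the next lemma.

\begin{lemma}\label{lem:split}
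Given countably many infinite disjoint families of subsets of $I\subseteq\omg$, there is an $x\in 2^I$ that splits all of them.
\end{lemma}

\begin{proof}
List the pairs $(\mc G,b)$, where $\mc G$ is one of the families and $b$ is a binary sequence of the matching length, as $(\mc G_k,b_k)$ for $k<\omega$, repeating each infinitely often. Choose $F_k\in\mc G_k$ disjoint from $F_0,\dots,F_{k-1}$, and let $x$ extend $\bigcup_k F_k*b_k$.
\end{proof}

Assume CH. Let $(\mc F_\xi)_{\xi<\omg}$ list the countably infinite disjoint families. Let $(C_\alpha)_{\alpha<\omg}$ list the countable subsets of $\omg$, each uncountably often, so that $C_\alpha\subseteq\alpha$.

We will define $X=\{x_\alpha:\alpha<\omg\}\subseteq 2^\omg$. For $\gamma<\omg$ and finite $H\subseteq\omg$, put
\[
U_\gamma=\{\eta<\omg:x_\eta(\gamma)=1\}\quad\text{and}\quad U(H)=\bigcap_{\gamma\in H}U_\gamma,
\]
with $U(\emptyset)=\omg$. Say that $C\subseteq\omg$ is \emph{locally finite at $\eta$} if $\eta\in U(H)$ and $U(H)\cap C$ is finite for some finite $H\subseteq\omg$. When $\eta<\alpha$ and $C\subseteq\alpha$, this depends only on the points $x_\beta$ with $\beta<\alpha$.

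Suppose that $x_\beta\in 2^\omg$ has been defined for all $\beta<\alpha$. Let
\[
D_\alpha=
\begin{cases}
C_\alpha & \text{if $C_\alpha$ is locally finite at every $\eta<\alpha$,}\\
\emptyset & \text{otherwise,}
\end{cases}
\]
and choose $x_\alpha\in 2^\omg$ so that
\begin{enumerate}
\item[(1)] $x_\alpha(\alpha+1)=0$, and $x_\alpha(\gamma)=1$ for all other $\gamma\ge\alpha$;
\item[(2)] $x_\alpha(\gamma)=0$ for all $\gamma\in D_\alpha$;
\item[(3)] if $\xi<\alpha$ and infinitely many members of $\mc F_\xi$ are subsets of $\alpha\setminus D_\alpha$, then $x_\alpha$ splits $\mc F_\xi$.
\end{enumerate}
Conditions (1) and (2) prescribe $x_\alpha$ outside $I=\alpha\setminus D_\alpha$, and Lemma \ref{lem:split} provides values on $I$ that satisfy (3). The recursion is complete.

By (1), the last zero of $x_\alpha$ is at $\alpha+1$. So the points are distinct, and we identify $x_\alpha$ with $\alpha$. Each $U_\gamma$ is then a clopen neighbourhood of $\gamma$ in $X$. Also by (1),
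\begin{equation}\label{eq:tail}\tag{$*$}
\delta\subseteq U_\gamma\quad\text{whenever $\delta$ is a limit ordinal and $\gamma\ge\delta$.}
\end{equation}

\begin{prop}\label{prop:hfcw}
$X$ is an $\hfcw$ space.
\end{prop}

\begin{proof}
Let $\mc F\subseteq[\omg]^n$ be an uncountable disjoint family. Choose a limit ordinal $\delta<\omg$ such that, for every set $V=U(H_1)\cup\dots\cup U(H_k)$ with $H_1,\dots,H_k\in[\delta]^{<\omega}$,
\begin{equation}\label{eq:close}\tag{$**$}
\parbox{0.75\textwidth}{the family $\{F\in\mc F:F\subseteq V\}$ either is contained in $[\delta]^n$ or has infinitely many members in $[\delta]^n$.}
\end{equation}
For a fixed $V$, this holds for all large enough $\delta$. Only countably many $V$ arise from each countable ordinal, so closing off in $\omega$ steps produces such a $\delta$.

Let $\mc G=\mc F\cap[\delta]^n$ and fix $E\in\mc F\setminus\mc G$. Taking $V=\omg$ in \eqref{eq:close} shows that $\mc G$ is infinite, so $\mc G=\mc F_\xi$ for some $\xi$. We show that $x_\alpha$ splits $\mc G$ whenever $\alpha>\max(E\cup\{\delta,\xi\})$.

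The set $D_\alpha$ is locally finite at each $\eta\in E$; let $H_\eta$ witness this. The set
\[
V=\bigcup_{\eta\in E}U(H_\eta\cap\delta)
\]
contains $E$, so by \eqref{eq:close} it contains infinitely many members of $\mc G$. By \eqref{eq:tail}, the sets $U(H_\eta\cap\delta)$ and $U(H_\eta)$ agree below $\delta$, and so $V\cap\delta\cap D_\alpha$ is finite. The members of $\mc G$ are pairwise disjoint subsets of $\delta$, hence infinitely many of them miss $D_\alpha$. Now (3) says that $x_\alpha$ splits $\mc G$.
\end{proof}

\begin{prop}\label{prop:notsd}
$X$ is not strongly $D$.
\end{prop}

\begin{proof}
Consider the assignment $\gamma\mapsto U_\gamma$, and let $C$ be locally finite in the topology it generates. Since $X$ is Lindel\"of, $C$ is countable, say $C=C_\alpha$. As $C$ is locally finite at every point, $D_\alpha=C$. By (2), $\alpha\notin\bigcup_{\gamma\in C}U_\gamma$, so $C$ is not a kernel.
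\end{proof}

Theorem \ref{thm:main} is proved. Note that the neighbourhood $X\setminus U_{\alpha+1}$ of $\alpha$ contains no smaller ordinal. Thus $X$ is left-separated, and therefore it is a $D$-space (see \cite{G}).

\section{$\hfcw$ and dually discrete spaces}\label{sec:dd}

To defeat all discrete kernels, we give up the constant tails in (1) and use Lemma \ref{lem:split} for the columns of the matrix $(x_\eta(\gamma))$ as well as for its rows.

\begin{theorem}\label{thm:dd}
Under CH, there is a hereditarily separable $\hfcw$ space $X\subseteq 2^\omg$ which is not dually discrete. In particular, $X$ is a regular, hereditarily Lindel\"of space that is not $D$.
\end{theorem}

This gives consistent answers to Problems 11 and 13 of \cite{SSz19}, which ask whether hereditarily Lindel\"of $T_1$ spaces and $\hfcw$ spaces, respectively, can fail to be dually discrete (see also \cite{AJW}). By contrast, spaces with the stronger $\hfc$ property are dually discrete \cite[Theorem 4]{SSz19}.

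\begin{proof}
We keep the lists $(\mc F_\xi)$ and $(C_\alpha)$ and the notation $U_\gamma$. At stage $\alpha$ we now define $x_\alpha\res(\alpha+1)$ and the column $c_\alpha\in 2^\alpha$, where $c_\alpha(\eta)=x_\eta(\alpha)$. So $x_\eta\res\alpha$ is known for all $\eta<\alpha$ when the stage begins.

Functions $s_0,\dots,s_{n-1}\in\Fn(\omg,2)$ with a common domain determine a \emph{box}
\[
W=\{F\in[\omg]^n:s_i\subseteq x_{F(i)}\text{ for all }i<n\}.
\]
We call the common domain the \emph{support} of $W$, and write $W\res\gamma$ for the box determined by the functions $s_i\res\gamma$. If $W$ is supported in $\alpha$, then $W\cap[\alpha]^n$ is known when stage $\alpha$ begins.

Let $D_\alpha=C_\alpha$ if the functions $x_\eta\res\alpha$, for $\eta\in C_\alpha$, are distinct and form a discrete subspace of $2^\alpha$. Otherwise let $D_\alpha=\emptyset$. Choose $x_\alpha\res\alpha$ satisfying (2) and (3) as before, and put $x_\alpha(\alpha)=1$. Then choose $c_\alpha$ so that
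\begin{enumerate}
\item[(4)] $c_\alpha$ splits every infinite family of the form $\mc F_\xi\cap W\cap[\alpha]^n$, where $\xi<\alpha$ and $W$ is a box supported in $\alpha$;
\item[(5)] if $|C_\alpha|=2$, then $c_\alpha$ is not constant on $C_\alpha$.
\end{enumerate}
Lemma \ref{lem:split} gives (4), and changing at most one value secures (5) without affecting (4).

Let $X=\{x_\alpha:\alpha<\omg\}$. The points are distinct by (5), and we again identify $x_\alpha$ with $\alpha$. Every $D_\alpha$ is discrete in $X$. Increasing enumeration makes $[\omg]^n$ a subspace of $X^n$, and the boxes form a base for this subspace.

\begin{claim}\label{clm:sep}
Every disjoint family $\mc F\subseteq[\omg]^n$ is separable.
\end{claim}

\begin{proof}
Choose $\delta<\omg$ such that for every box $W$ supported in $\delta$, either $\mc F\cap W\subseteq[\delta]^n$, or $\mc F_\xi\subseteq\mc F\cap W\cap[\delta]^n$ for some $\xi<\delta$. For a fixed $W$ this holds for all large enough $\delta$, so we can close off as before. We show that $\mc F\cap[\delta]^n$ is dense in $\mc F$.

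Suppose that a box $W$, determined by $s_0,\dots,s_{n-1}$, contains a member of $\mc F\setminus[\delta]^n$. Then so does $W\res\delta$, and hence $\mc F_\xi\subseteq\mc F\cap(W\res\delta)\cap[\delta]^n$ for some $\xi<\delta$. Go through the elements $\gamma\ge\delta$ of the support of $W$ in increasing order. If $\mc F_\xi\cap(W\res\gamma)$ is infinite, then $c_\gamma$ splits it by (4). Applying this to $b=(s_i(\gamma))_{i<n}$, we see that $\mc F_\xi\cap(W\res(\gamma+1))$ is infinite. After finitely many steps, we conclude that $\mc F_\xi\cap W$ is infinite. So $W$ meets $\mc F\cap[\delta]^n$.
\end{proof}

The case $n=1$ says that $X$ is hereditarily separable.

\begin{claim}\label{clm:avoid}
Every uncountable disjoint family $\mc F\subseteq[\omg]^n$ has a countable subfamily $\mc G$ such that each discrete $D\subseteq X$ misses infinitely many members of $\mc G$.
\end{claim}

\begin{proof}
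Using Claim \ref{clm:sep}, choose countable sets $\mc A_k$ for $k<\omega$ so that $\mc A_k$ is a dense subset of $\mc F\setminus\bigcup_{j<k}\mc A_j$. These sets are nonempty and pairwise disjoint, and $\mc A_{k+1}$ lies in the closure of $\mc A_k$. Let $\mc G=\bigcup_k\mc A_k$.

Suppose that a discrete set $D$ meets all but finitely many members of $\mc G$. Then for some $m$ it meets every member of $\mc A_m\cup\dots\cup\mc A_{m+n}$. For $l=0,\dots,n$ in turn, choose $F_l$, an index $i_l<n$ and an open $O_l\subseteq X$ such that
\begin{enumerate}
\item[(i)] $F_l\in\mc A_{m+n-l}$, and $F_l(i_j)\in O_j$ for all $j<l$;
\item[(ii)] $O_l\cap D=\{F_l(i_l)\}$.
\end{enumerate}
For $l>0$, we can arrange (i) because the conditions $F(i_j)\in O_j$ for $j<l$ define a neighbourhood of $F_{l-1}$, which lies in the closure of $\mc A_{m+n-l}$. We can arrange (ii) because $F_l$ meets the discrete set $D$.

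If $j<l$, then $F_j$ and $F_l$ are disjoint, so $F_l(i_j)\in O_j\setminus\{F_j(i_j)\}$. Thus $F_l(i_j)\notin D$, and so $i_j\neq i_l$. This gives $n+1$ distinct indices below $n$, a contradiction.
\end{proof}

Given $\mc F$, take $\mc G=\mc F_\xi$ as in Claim \ref{clm:avoid}. By (3), $x_\alpha$ splits $\mc G$ as soon as $\alpha>\xi$ and $\bigcup\mc G\subseteq\alpha$. Hence $X$ is $\hfcw$, and so hereditarily Lindel\"of.

Finally, let $C\subseteq X$ be discrete. Then $C$ is countable, so countably many coordinates suffice to isolate its points from each other. Therefore $D_\alpha=C$ for every large enough $\alpha$ with $C_\alpha=C$. For such an $\alpha$, condition (2) gives $\alpha\notin\bigcup_{\gamma\in C}U_\gamma$. So the assignment $\gamma\mapsto U_\gamma$ has no discrete kernel.
\end{proof}

\section{Open problems}

An example of size $\aleph_1$ as in Theorem \ref{thm:main} cannot be found in ZFC. Indeed, Lindel\"of spaces of size less than $\mathfrak d$ are Menger, and Menger spaces are strongly $D$ by an argument of Aurichi (see \cite[Section 3]{SSz19}). This leaves room for larger spaces.

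\begin{prob}
Is there, in ZFC, a regular Lindel\"of space that is not strongly $D$?
\end{prob}

Tsaban \cite{T} has announced that $\mathfrak d=\aleph_1$ suffices for a regular, hereditarily Lindel\"of space that is not $D$. Our proof of Theorem \ref{thm:dd} lists all countable sets in type $\omg$, so it uses the full strength of CH.

\begin{prob}
Does $\mathfrak d=\aleph_1$ imply that some regular, hereditarily Lindel\"of space is not dually discrete?
\end{prob}

\end{document}
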